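\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Optimal uniform recovery from generative priors\\ with saturating activations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that saturation of a sigmoid output costs no measurements in generative compressed sensing. Take a ReLU network of depth $d$ that ends in a sigmoid, with latent dimension $k$ and with widths at least $k$, of geometric mean $K\ge ek$. A Gaussian matrix with $m\gtrsim kd\log(K/k)$ rows is, with high probability, a restricted isometry on all chords of the range, whatever the weights. Every signal of the range is therefore recovered stably, and exactly in the absence of noise. This answers the main open question of Scott, Plan and Y{\i}lmaz, and the rate is optimal. The same bound holds for tanh, softplus, ELU and softmax outputs. We also treat networks with a sigmoid in every layer, under conditions on the weights.
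\end{abstract}

\section{Introduction}

In generative compressed sensing, one observes $y=Ax_0+\xi$, where $A\in\R^{m\times n}$ has few rows and $\xi$ is noise, and one knows that $x_0$ is in or near the range of a network $G\colon\R^k\to\R^n$. The estimate is a point of the range that fits the measurements almost as well as possible \cite{BJPD}.

Call a difference of two points of the range a \emph{chord}. The estimate is stable for all signals at once when $A$ has the restricted isometry property (RIP) on the chords, that is, when it changes their lengths by at most a constant factor. Very short chords count as much as long ones, so what must be bounded is the number of different directions they take.

The range of a ReLU network is covered by finitely many affine subspaces, and counting them gives the RIP with no condition on the weights \cite{BJPD,NP}. For smooth activations, the guarantees of Bora et al.\ \cite{BJPD} and of Gajjar and Musco \cite{GM} leave an additive error $\mu$, at a cost of order $k\log(1/\mu)$ measurements. Embedding theorems for compact manifolds \cite{BW} have no additive error, but depend on the volume and the reach, which the architecture alone does not control. Smooth expansive generators are also studied in \cite{NJH}.

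The closest work is that of Scott, Plan and Y{\i}lmaz \cite{SPY}, which to our knowledge has the best guarantee for ReLU networks with a sigmoid output. In the notation of the theorem below, they recover the signals with entries in $[\delta,1-\delta]$ from
\[
m\ge Ck\Big(d\log\frac Kk+\log\Big(1+\log\frac1\delta\Big)\Big)
\]
measurements. They ask whether a comparable number gives the RIP on all chords. We show that it does: both the restriction on the signal and the term in $\delta$ can be deleted. Throughout, $C,C_0,c,c_0$ are positive absolute constants whose values may change from line to line.

\begin{theorem}[Simplified version of Theorem~\ref{thm:main}]\label{thm:simple}
Let $G\colon\R^k\to\R^n$ be a feedforward network of widths $k=k_0,k_1,\dots,k_d=n$, with ReLU hidden layers and a sigmoid output. Assume that all $k_i\ge k$ and that $K:=(k_1\cdots k_d)^{1/d}\ge ek$. Let $A\in\R^{m\times n}$ have independent $N(0,1/m)$ entries, where
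\[
m\ge C\,kd\log\frac Kk .
\]
With probability at least $1-3e^{-c_0m}$, the following holds for all $x_0\in\range(G)$, $\xi\in\R^m$ and $\varepsilon\ge0$. If $y=Ax_0+\xi$, and $\hat x\in\range(G)$ minimizes $\|Ax-y\|_2^2$ over the range to within $\varepsilon$, then
\[
\|\hat x-x_0\|_2\le4\|\xi\|_2+2\sqrt\varepsilon .
\]
\end{theorem}

The full theorem allows general piecewise-linear hidden layers, bottlenecks, and a class of output activations that includes tanh, softplus, ELU and softmax. The rate is sharp: when all layers after the input have width $n$, order $\min\{n,kd\log(n/k)\}$ measurements can be necessary (Proposition~\ref{prop:lower}).

A second question in \cite{SPY} concerns smooth hidden activations. Consider a network of width at most $w$ with a sigmoid in every layer, whose weight matrices after the first have rows of $\ell_1$ norm at most $B\ge2$. Theorem~\ref{thm:hidden} gives recovery up to an additive error $\mu$ from
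\[
m\ge Ck\Big(d\log B+\log w+\log\Big(1+\log\frac1\mu\Big)\Big)
\]
measurements. Thus the logarithm of $1/\mu$ in \cite{BJPD,GM} becomes a double logarithm. The additive error disappears altogether if these matrices are injective with singular values at least $\mu$, and the biases are at most $B$.

Our method is to approximate the logarithms of the entries of a chord. As observed in \cite{SPY}, no piecewise-linear function with finitely many pieces follows all increments of the sigmoid $\sigma(t)=1/(1+e^{-t})$ in relative error. However,
\begin{equation}\label{eq:sigmoid}
\sigma(t)-\sigma(s)=\sigma(t)\,\sigma(-s)\,\big(1-e^{-(t-s)}\big),
\end{equation}
and on finitely many regions this is close to an affine function times the exponential of another. The exponential factor is affine in logarithmic coordinates. The main difficulty is that the affine factor is not. In Section~\ref{sec:log} we prove that, in these coordinates, every $r$-dimensional subspace of $\R^n$ is uniformly close to a union of $(en/r)^{Cr}$ affine subspaces of dimension $Cr$. A count of $n^{Cr}$ would not do, as it would add $k\log k$ measurements. The result is a quantitative relative of the polyhedral description of the logarithmic limit set of a linear space \cite{Bergman,AK}; see \cite{Purbhoo} for approximations of general amoebas. Section~\ref{sec:output} combines it with the piece count and the transfer argument of \cite{SPY}, and Section~\ref{sec:hidden} treats hidden sigmoids.

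\section{Complexity of a subspace in logarithmic coordinates}\label{sec:log}

Products, quotients and functions of vectors are taken entrywise. For vectors or scalars, we write $a\sim_\eta a'$ if $a'=e^va$ for some $v$ with $\|v\|_\infty\le\eta$. The \emph{support} of a subspace is the set of coordinates that do not vanish identically on it.

We use two standard counts. First, a set of size $N\ge r$ has at most $(eN/r)^r$ subsets of size at most $r$. Second, $M$ real polynomials of degree at most $q\ge1$ divide $\R^D$, according to their signs in $\{-,0,+\}$, into at most
\begin{equation}\label{eq:warren}
\big(8eq(1+M/D)\big)^D
\end{equation}
\emph{sign classes}. This is Warren's bound, in the form given in \cite{GJ}.

\begin{definition}
A \emph{block subspace} of $\R^n$ is the span of a family of vectors with pairwise disjoint supports.
\end{definition}

Once the signs are fixed, $a\mapsto\log|a|$ maps a block subspace to an affine subspace. The goal of this section is the following.

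\begin{theorem}\label{thm:block}
Let $1\le r\le n$ and $\eta\in(0,1]$, and let $E\subseteq\R^n$ be a linear subspace of dimension at most $r$. There are at most $(en/(r\eta))^{Cr}$ block subspaces, each of dimension at most $12r$, such that every $a\in E$ satisfies $a\sim_\eta a'$ for some $a'$ in one of them.
\end{theorem}

For a positive vector $a$, let $P_a$ be the orthogonal projection onto $E/a:=\{x/a:x\in E\}$. We will compare $a\in E$ with a reference vector $a'$, and show that $\log(a/a')$ varies little along the graph with edge weights $(P_{a'})_{ij}^2$. The variation is measured by the \emph{energy}
\[
\mathcal E(P,v):=\sum_{i,j=1}^nP_{ij}^2\big(1-e^{-|v_i-v_j|}\big)^2 .
\]

\begin{lemma}\label{lem:energy}
Let $V\in\R^{n\times r}$ have orthonormal columns, let $P:=VV^\top$, and let $T:=\diag(e^v)$ with $v\in\R^n$. Then
\[
\mathcal E(P,v)\le6\log\det(V^\top TV)+6\log\det(V^\top T^{-1}V).
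\]
\end{lemma}

\begin{proof}
Both sides vanish if $r=n$. Otherwise, complete $V$ to an orthogonal matrix $(V\ W)$. For $s>0$, let $Y:=(T+sI)^{-1}$. The block inversion formula and $W^\top YW\preceq s^{-1}I$ give
\[
V^\top YV-(V^\top TV+sI)^{-1}=V^\top YW(W^\top YW)^{-1}W^\top YV\succeq s\,V^\top YWW^\top YV .
\]
Since $P_{ii}=\sum_jP_{ij}^2$, the trace of the right side is
\[
s\big(\tr(Y^2P)-\tr(YPYP)\big)=\frac s2\sum_{i,j}P_{ij}^2(Y_{ii}-Y_{jj})^2 .
\]
We integrate the traces over $s$, using $\log x=\int_0^\infty\big(\frac1{1+s}-\frac1{x+s}\big)ds$, and obtain
\[
\log\det(V^\top TV)-\sum_iP_{ii}v_i\ge\frac12\sum_{i,j}P_{ij}^2\int_0^\infty s\,(Y_{ii}-Y_{jj})^2\,ds .
\]
With $t:=\max\{e^{v_i},e^{v_j}\}$, we have $|Y_{ii}-Y_{jj}|\ge|e^{v_i}-e^{v_j}|/(t+s)^2$ and $\int_0^\infty s(t+s)^{-4}ds=1/(6t^2)$. So the right side is at least $\mathcal E(P,v)/12$. Add the same inequality for $-v$.
\end{proof}

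The next lemma provides the reference vectors. It uses the familiar device of bounding a packing by the rank of an entrywise power of its Gram matrix; see \cite{Alon}.

\begin{lemma}\label{lem:reference}
Let $E\subseteq\R^n$ have dimension $r\ge1$, let $E_+:=E\cap(0,\infty)^n$, and let $\gamma\in(0,1]$. There is a set $\mathcal R\subseteq E_+$ of size at most $(en/(r\gamma))^{Cr}$ such that, for every $a\in E_+$, some $a'\in\mathcal R$ satisfies
\[
\|P_a-P_{a'}\|_F^2\le\gamma r,\qquad\mathcal E\big(P_{a'},\log(a/a')\big)\le\gamma r .
\]
\end{lemma}

\begin{proof}
Let the columns of $U$ be a basis of $E$, and let $U_S$ be its submatrix with rows in $S$. For any positive $a,a'\in\R^n$, define
\[
\Gamma(a,a'):=\det\big(U^\top\diag(aa')^{-1}U\big)=\sum_{|S|=r}\frac{\det(U_S)^2}{\prod_{i\in S}a_ia'_i},
\qquad\rho(a,a'):=\frac{\Gamma(a,a')}{\sqrt{\Gamma(a,a)\Gamma(a',a')}} ,
\]
where the sum comes from the Cauchy--Binet formula. The number $\rho(a,a')$ is the product of the cosines of the principal angles $\alpha_1,\dots,\alpha_r$ between $E/a$ and $E/a'$. In particular it does not depend on $U$, and
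\begin{equation}\label{eq:angles}
\|P_a-P_{a'}\|_F^2=2\sum_l\sin^2\alpha_l\le-4\log\rho(a,a').
\end{equation}

We first choose $\mathcal R$. Let $s:=\lceil10^4n/(r\gamma^2)\rceil$ and $N:=\binom{sn+r}r\le(2esn/r)^r\le(en/(r\gamma))^{Cr}$. For fixed $a'$, the function $a\mapsto\big(\Gamma(a,a')\prod_ia_i\big)^s$ is a polynomial of degree at most $sn$ on $E$, and these polynomials form a space of dimension $N$. Hence the matrix $(\rho(a,a')^s)$, indexed by any finite subset of $E_+$, has rank at most $N$. There cannot be $N+1$ points with $\rho^s<1/N$ for all distinct pairs, since their matrix would be strictly diagonally dominant. Let $\mathcal R$ be a maximal set with this property. Then $|\mathcal R|\le N$, and every $a\in E_+$ has an $a'\in\mathcal R$ with
\[
g:=-\log\rho(a,a')\le\frac{\log N}s\le3r\sqrt{\frac n{rs}}\le\frac{\gamma r}{32}.
\]
The first claim follows from \eqref{eq:angles}.

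For the second, let $v:=\log(a/a')$ and $\bar a:=\sqrt{aa'}$. Choose $U$ so that $V:=\diag(\bar a)^{-1}U$ has orthonormal columns, and let $\varphi(t):=\log\det(V^\top\diag(e^{tv})V)$. By Cauchy--Binet, $\varphi$ is the logarithm of a positive combination of exponentials, so it is convex. We have $\varphi(0)=0$ and $2g=\varphi(1)+\varphi(-1)$, so Lemma~\ref{lem:energy} gives $\mathcal E(P_{\bar a},v)\le12g$. Convexity gives $0\le\frac23\varphi(\frac12)+\frac13\varphi(-1)$, and therefore
\[
-\log\rho(\bar a,a')=\tfrac12\varphi(1)-\varphi(\tfrac12)\le g .
\]
By \eqref{eq:angles} again, $\mathcal E(P_{a'},v)\le2\mathcal E(P_{\bar a},v)+2\|P_{\bar a}-P_{a'}\|_F^2\le32g\le\gamma r$.
\end{proof}

We now split the coordinates into a few blocks and a remainder, on which the dimension drops. We need the sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}: for every graph on $n$ vertices with nonnegative edge weights and Laplacian $L$, there is such a graph with at most $Cn$ edges whose Laplacian $L'$ satisfies $L\preceq L'\preceq2L$. The \emph{cut weight} of a partition of the vertices is the total weight of the edges between different parts. It equals $\frac12\sum_S\mathbf 1_S^\top L\mathbf 1_S$, summed over the parts $S$, so sparsification multiplies it by a factor in $[1,2]$.

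\begin{lemma}\label{lem:step}
Let $E\subseteq\R^n$ have dimension $r\ge1$, and let $\eta\in(0,1]$. There are at most $(en/(r\eta))^{Cr}$ pairs of subspaces $(\Lambda,E')$ such that:
\begin{itemize}
\item $\Lambda$ is a block subspace, $\dim\Lambda\le3r$, and $\dim E'\le3r/4$;
\item the supports of $\Lambda$ and $E'$ are disjoint and lie in the support of $E$;
\item every $a\in E$ satisfies $a\sim_\eta\tilde a$ for some $\tilde a$ in one of the sums $\Lambda+E'$.
\end{itemize}
\end{lemma}

\begin{proof}
We discard the coordinates outside the support of $E$. For a finite family of pairs, the set of $a$ with the last property is closed, by compactness of $[-\eta,\eta]^n$. So it suffices to treat vectors with no zero entry. By \eqref{eq:warren}, $E$ meets at most $(en/r)^{Cr}$ orthants. We treat each separately and, after changing signs, assume that $a\in E_+$.

Let $\kappa:=c(\eta r/n)^2$ with $c$ small, and let $\gamma:=(\kappa\eta)^2$. Take $a'\in\mathcal R$ from Lemma~\ref{lem:reference}, and write $P:=P_{a'}$ and $v:=\log(a/a')$. Let $\mathcal G$ be the graph with weight $P_{ij}^2$ on each pair $i\ne j$, and let $\mathcal G'$ be a sparsifier of it, fixed in advance for each $a'$.

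\emph{A partition with a short description.} Divide $\R$ into intervals of length $\eta$ with a uniformly random shift, and group the indices $i$ by the interval containing $v_i$. The indices $i,j$ are separated with probability
\[
\min\{1,|v_i-v_j|/\eta\}\le\frac2\eta\big(1-e^{-|v_i-v_j|}\big).
\]
By Cauchy--Schwarz and $\sum_{i,j}P_{ij}^2=r$, the expected cut weight in $\mathcal G$ is at most $\eta^{-1}\sqrt{r\,\mathcal E(P,v)}\le\kappa r$. Fix a shift whose partition $\mathcal S_0$ meets this bound. Its cut weight in $\mathcal G'$ is at most $2\kappa r$.

Call an edge of $\mathcal G'$ \emph{heavy} if its weight is at least $2\kappa$. At most $r$ heavy edges are cut by $\mathcal S_0$. Let $\mathcal S$ be the partition of $\{1,\dots,n\}$ into the connected components formed by the other heavy edges. It refines $\mathcal S_0$, and it is determined by $a'$ and a set of at most $r$ edges of $\mathcal G'$. An edge of $\mathcal G'$ cut by $\mathcal S$ is either cut by $\mathcal S_0$ or not heavy. So the cut weight of $\mathcal S$ is at most $C\kappa n$ in $\mathcal G'$, and hence in $\mathcal G$.

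\emph{Large and small parts.} Let $\tau(S):=\sum_{i\in S}P_{ii}$, and call a part $S\in\mathcal S$ \emph{large} if $\tau(S)>\frac12$. There are at most $2r$ large parts. Let $R$ be the union of the other parts. As $P_{ij}^2\le P_{ii}P_{jj}$, the edges of $\mathcal G$ that leave such a part have total weight
\[
\tau(S)-\sum_{i,j\in S}P_{ij}^2\ge\tau(S)-\tau(S)^2\ge\tfrac12\tau(S).
\]
Therefore $\tau(R)\le C\kappa n$. The diagonal entries of a projection are its squared row norms, so
\begin{equation}\label{eq:trace}
\sum_{i\in R}(P_a)_{ii}\le2\tau(R)+2\|P_a-P\|_F^2\le C\kappa n .
\end{equation}

\emph{Reducing the dimension on $R$.} We use an extreme-point argument in the style of Beck and Fiala \cite{BF}. The left side of \eqref{eq:trace} is the trace of the quadratic form $u\mapsto\|u_R\|_2^2$ on $E/a$. Hence there is a subspace $F\subseteq E/a$ of dimension at least $r/2$ on which $\|u_R\|_2^2\le(C\kappa n/r)\|u\|_2^2$. Let $u$ be a vertex of the polytope $F\cap[-1,1]^n$. Then $\dim F$ coordinates, linearly independent as functionals on $F$, equal $\pm1$ at $u$. After replacing $u$ by $-u$ if necessary, a set $I$ of at least $r/4$ of them equal $-1$. These coordinates are also independent on $E$, and the vector $a(1+u)\in E$ vanishes on $I$.

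For $c$ small enough, $\|u_R\|_2^2\le C\kappa n^2/r\le r\eta^2/4$. So $Z:=\{i\in R:|u_i|>\eta/2\}$ has at most $r$ elements, and $a\sim_\eta a(1+u)$ on $R\setminus Z$. Define
\[
E':=\{\mathbf 1_{R\setminus Z}\,x:x\in E,\ x_I=0\},\qquad
\Lambda:=\operatorname{span}\big(\{\mathbf 1_S\,a':S\text{ large}\}\cup\{\mathbf 1_{\{i\}}:i\in Z\}\big).
\]
The first two properties hold. The third holds as well, because on a large part $a=e^va'$ and $v$ varies by at most $\eta$.

Finally, the pair is determined by the orthant, by $a'$, by at most $r$ edges of $\mathcal G'$, and by the sets $I$ and $Z$ of size at most $r$. Each of these has at most $(en/(r\eta))^{Cr}$ possible values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Apply Lemma~\ref{lem:step} to $E$, then to each $E'$, and so on until the dimension is zero. At stage $t\ge0$, use accuracy $\eta_t:=2^{-t-1}\eta$; the dimension is then at most $r_t:=(3/4)^tr$. The block subspaces from different stages have disjoint supports, so their sum is a block subspace of dimension at most $\sum_t3r_t=12r$. The accuracies add up to at most $\eta$. As $x\mapsto x\log(en/(x\eta_t))$ increases on $(0,n]$, the logarithm of the number of outcomes is at most
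\[
C\sum_{t\ge0}r_t\log\frac{en}{r_t\eta_t}\le Cr\sum_{t\ge0}\Big(\frac34\Big)^t\Big(\log\frac{en}{r\eta}+t+1\Big)\le Cr\log\frac{en}{r\eta}.\qedhere
\]
\end{proof}

\section{Smooth output activation}\label{sec:output}

We say that $A$ has the $\frac12$-\emph{RIP} on $X\subseteq\R^n$ if $\frac12\|h\|_2\le\|Ah\|_2\le\frac32\|h\|_2$ for all $h\in X$. For this it is enough that $X$ be close in angle to a small union of subspaces.

\begin{definition}
An \emph{$(\eta,D)$-cover} of $X\subseteq\R^n$ is a family of at most $e^D$ linear subspaces, each of dimension at most $D$, such that every $h\in X$ is within distance $\eta\|h\|_2$ of one of them.
\end{definition}

The next lemma is the transfer argument of \cite[Lemma 3.1 and proof of Theorem 3.7]{SPY}, stated for covers.

\begin{lemma}\label{lem:transfer}
Let $1\le k\le\min\{n,D\}$, and let $X\subseteq\R^n$ have an $(\eta,D)$-cover with $\eta=\frac1{26}\sqrt{k/n}$. If $A\in\R^{m\times n}$ has independent $N(0,1/m)$ entries and $m\ge C_0D$, then $A$ has the $\frac12$-RIP on $X$ with probability at least $1-3e^{-c_0m}$.
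\end{lemma}

\begin{proof}
On a fixed subspace of dimension at most $m/C_0$, the matrix $A$ preserves norms up to relative error $\frac13$ with probability at least $1-2e^{-cm}$. Also, $\|A\|_{\mathrm{op}}\le2+\sqrt{n/m}$ with probability at least $1-e^{-m/2}$ (see \cite[Sections 4.6 and 7.3]{Vershynin} for both facts). Take a union bound over the cover and this last event. For $h\in X$, comparison with its projection onto the nearest subspace gives
\[
\big|\|Ah\|_2-\|h\|_2\big|\le\big(\tfrac13+(1+\|A\|_{\mathrm{op}})\eta\big)\|h\|_2\le\big(\tfrac13+\tfrac4{26}\big)\|h\|_2\le\tfrac12\|h\|_2.\qedhere
\]
\end{proof}

\subsection{Covering the chords}

We begin with the products of affine and exponential factors suggested by \eqref{eq:sigmoid}.

\begin{lemma}\label{lem:product}
Let $k\le n$ and $\eta\in(0,1]$, and let $p,q\colon\R^{2k}\to\R^n$ be affine. Then $\{p(\theta)e^{q(\theta)}:\theta\in\R^{2k}\}$ has a $\big(5\eta,\,Ck\log\frac{en}{k\eta}\big)$-cover.
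\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:block} to the span of the range of $p$, with $r:=\min\{3k,n\}$. This gives $p(\theta)\sim_\eta\sum_jt_jb_j$, where the $b_j$ are at most $36k$ disjointly supported vectors spanning one of the block subspaces. Fix this subspace and the signs of the $t_j$; there are at most $(en/(k\eta))^{Ck}$ choices. Then
\[
h:=p(\theta)e^{q(\theta)}\sim_\eta h':=e^{q(\theta)}\sum_jt_jb_j ,
\]
and the signs of the entries of $h'$ are fixed. If $h'=0$, there is nothing to prove. Otherwise choose $s\in\R$ so that $x:=e^sh'$ has norm $\sqrt n$. On the support of $x$, each $\log|x_i|$ is a fixed affine function of at most $39k$ variables, namely $\theta$, $s$, and the $\log|t_j|$ with $t_j\ne0$.

Let $Z$ be the set of indices with $|x_i|>\sqrt{n/k}$, so that $|Z|\le k$. Let $\tilde x$ vanish on $Z$, and elsewhere let it be $x$ rounded towards zero to a multiple of $\eta$. The pair $(Z,\tilde x)$ is determined by comparing each $\log|x_i|$ with at most $2\sqrt{n/k}/\eta$ constants. By \eqref{eq:warren}, it takes at most $(en/(k\eta))^{Ck}$ values. The span of $\tilde x$ and the coordinate vectors indexed by $Z$ has dimension at most $k+1$, and its distance from $x$ is at most $\eta\sqrt n=\eta\|x\|_2$. So its distance from $h$ is at most $(e^\eta-1+\eta e^\eta)\|h\|_2\le5\eta\|h\|_2$.
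\end{proof}

This lemma applies to every activation whose derivative is almost piecewise exponential.

\begin{definition}
Let $\lambda\ge1$. A function $f\colon\R\to\R$ is \emph{$\lambda$-regular} if $f(t)-f(s)=\int_s^te^{g(x)}dx$ for all $s,t$, where $g$ has the following property. For each $\eta\in(0,1]$, the line can be partitioned into at most $(e/\eta)^\lambda$ intervals, on each of which $g$ is uniformly within $\eta$ of an affine function.
\end{definition}

\begin{remark}\label{rem:examples}
Suppose that, on each of the two half-lines, $g$ is an affine function plus a bounded monotone one. Rounding the monotone part gives a partition with $O(1/\eta)$ intervals. Hence the following are $\lambda$-regular for an absolute constant $\lambda$:
\begin{itemize}
\item the sigmoid, with $g(x)=-|x|-2\log(1+e^{-|x|})$, and likewise $\tanh x=2\sigma(2x)-1$;
\item the softplus $\log(1+e^x)$, with $g(x)=\min\{x,0\}-\log(1+e^{-|x|})$;
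\item the ELU, with $g(x)=\min\{x,0\}$, and the exponential, with $g(x)=x$.
\end{itemize}
\end{remark}

Below, $\psi(t):=\int_0^1e^{-tx}dx$. Note that $t\psi(t)=1-e^{-t}$, and that $\log\psi$ is $1$-Lipschitz on $\R$.

\begin{proposition}\label{prop:chords}
Let $f$ be $\lambda$-regular, let $\eta\in(0,1]$, and let $E,E'\subseteq\R^n$ be affine subspaces of dimension at most $k$, where $1\le k\le n$. Then $f(E)-f(E')$ has an $\big(\eta,\,C\lambda k\log\frac{en}{k\eta}\big)$-cover.
\end{proposition}

\begin{proof}
We first prove a scalar claim. There are at most $(e/\eta)^{C\lambda}$ affine functions of $(s,t)\in\R^2$ such that, on each of their sign classes, $f(t)-f(s)$ is a sum of three terms, all nonnegative or all nonpositive, each of which is $\sim_{2\eta}pe^q$ for fixed affine functions $p,q$.

Take the partition of $\R$ for accuracy $\eta$. Start with the functions $t-s$, $s-\tau$ and $t-\tau$, where $\tau$ runs over its breakpoints. Consider a sign class on which $s<t$; the case $s>t$ is symmetric and the case $s=t$ is trivial. The set of breakpoints in $(s,t)$ is fixed on the class. Split $\int_s^te^g$ at the first and the last of them, if there are any. The integral between these two is constant. Each remaining integral is over an interval $(s',t')$ whose endpoints are affine in $(s,t)$, and on which $g(x)$ is within $\eta$ of a fixed function $\alpha x+\beta$. Thus
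\[
\int_{s'}^{t'}e^g\sim_\eta(t'-s')\,\psi(\ell)\,e^{\beta+\max\{\alpha s',\alpha t'\}},\qquad\ell:=|\alpha|(t'-s').
\]
Both $\ell$ and the exponent are affine on the class. Each interval of the partition gives rise to at most three functions $\ell$. For each of them, we add $\ell-j\eta$, $0\le j\le\lceil\eta^{-2}\rceil$, to our list. On a refined class there are two possibilities. If $\ell$ stays in an interval of length $\eta$, then $\psi(\ell)$ is $\sim_\eta$ a constant. Otherwise $\ell>1/\eta$, and $(t'-s')\psi(\ell)=(1-e^{-\ell})/|\alpha|\sim_\eta1/|\alpha|$, because $-\log(1-e^{-\ell})\le1/\ell$. This proves the claim.

Now parametrize $E\times E'$ affinely by $\theta\in\R^{2k}$, and apply the claim in each coordinate. The resulting $n(e/\eta)^{C\lambda}$ affine functions of $\theta$ have at most $(en/(k\eta))^{C\lambda k}$ sign classes. On each class, the chord is $h=h^{(1)}+h^{(2)}+h^{(3)}$, where
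\[
\|h^{(j)}\|_2\le\|h\|_2,\qquad h^{(j)}\sim_{2\eta}p^{(j)}(\theta)\,e^{q^{(j)}(\theta)},
\]
for fixed affine maps $p^{(j)},q^{(j)}$. Take the three covers from Lemma~\ref{lem:product}, and form all sums of one subspace from each. Then $h$ is within $C\eta\|h\|_2$ of one such sum. It remains to take the union over the classes and to replace $\eta$ by $\eta/C$.
\end{proof}

\subsection{Recovery with Gaussian measurements}

We use the network model of \cite{SPY}. Let $k=k_0,k_1,\dots,k_d=n$ be positive integers, and let
\begin{equation}\label{eq:network}
G:=f\circ A_d\circ H,\qquad H:=\phi_{d-1}\circ A_{d-1}\circ\dots\circ\phi_1\circ A_1 .
\end{equation}
Here $A_j\colon\R^{k_{j-1}}\to\R^{k_j}$ is affine, and $\phi_j\colon\R^{k_j}\to\R^{k_j}$ is continuous, and affine on each cell of an arrangement of $M_j$ hyperplanes. Let $b$ be the last index at which $k_0,\dots,k_d$ is smallest. By \cite[Proposition 2.6]{SPY}, applied with the identity as last activation, $\range(A_d\circ H)$ lies in a union of affine subspaces $E_1,\dots,E_N$ of dimension at most $k_b$, where
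\begin{equation}\label{eq:pieces}
\log N\le k_b\sum_{j=b+1}^{d-1}\log\Big(1+\frac{eM_j}{k_b}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be as in \eqref{eq:network}. Let $f$ be either a $\lambda$-regular function applied entrywise, or the softmax $u\mapsto e^u/\sum_ie^{u_i}$, in which case we set $\lambda:=1$. Let $A\in\R^{m\times n}$ have independent $N(0,1/m)$ entries, where
\[
m\ge C_0\,k_b\Big(\sum_{j=b+1}^{d-1}\log\Big(1+\frac{M_j}{k_b}\Big)+\lambda\log\frac{en}{k_b}\Big).
\]
With probability at least $1-3e^{-c_0m}$, the matrix $A$ has the $\frac12$-RIP on $\range(G)-\range(G)$. On this event, the following holds for all $x_0\in\R^n$, $\bar x\in\range(G)$, $\xi\in\R^m$ and $\varepsilon\ge0$. If $y=Ax_0+\xi$, and $\hat x\in\range(G)$ minimizes $\|Ax-y\|_2^2$ over the range to within $\varepsilon$, then
\begin{equation}\label{eq:error}
\|\hat x-x_0\|_2\le\|x_0-\bar x\|_2+4\|A(x_0-\bar x)\|_2+4\|\xi\|_2+2\sqrt\varepsilon .
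\end{equation}
\end{theorem}

\begin{proof}
Let $f$ be $\lambda$-regular, and let $\eta:=\frac1{26}\sqrt{k_b/n}$. Every chord of $G$ lies in one of the $N^2$ sets $f(E_l)-f(E_{l'})$. By Proposition~\ref{prop:chords}, the chords have an $(\eta,D)$-cover with
\[
D=2\log N+C\lambda k_b\log(en/k_b).
\]
The RIP follows from \eqref{eq:pieces} and Lemma~\ref{lem:transfer}. The softmax maps $E_l$ into $\exp(E_l+\R\mathbf 1)$. So the same argument applies to it, with the exponential as activation and with dimension $\min\{k_b+1,n\}$.

The error bound is the usual consequence of the RIP \cite{BJPD,SPY}. Since $\|A\hat x-y\|_2\le\|A\bar x-y\|_2+\sqrt\varepsilon$,
\[
\tfrac12\|\hat x-\bar x\|_2\le\|A(\hat x-\bar x)\|_2\le2\|A\bar x-y\|_2+\sqrt\varepsilon\le2\|A(x_0-\bar x)\|_2+2\|\xi\|_2+\sqrt\varepsilon ,
\]
and the triangle inequality gives \eqref{eq:error}.
\end{proof}

For the sigmoid, this contains \cite[Theorem 3.7]{SPY} for all $\delta$ at once, up to the values of the constants. The next result, proved in the appendix, shows that the rate cannot be lowered. It is close in spirit to the minimax bounds of Liu and Scarlett \cite{LS} for ReLU generators of width $w$, which are of order $kd\log w/\log n$, and $kd\log w$ in some cases; see also \cite{KKP}.

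\begin{proposition}\label{prop:lower}
Let $d\ge2$ and $n\ge6k$. There is a network $G$ as in Theorem~\ref{thm:simple}, with $k_1=\dots=k_d=n$, such that the following holds whenever $m\le c\min\{n,kd\log(n/k)\}$. No $m\times n$ matrix has the $\frac12$-RIP on the chords of $G$, and for Gaussian $A$ the recovery guarantee of Theorem~\ref{thm:simple} fails with probability at least $1-e^{-m}$.
\end{proposition}

\section{Smooth hidden activations}\label{sec:hidden}

In this section $d\ge2$, and
\begin{equation}\label{eq:deep}
G:=\sigma\circ A_d\circ\dots\circ\sigma\circ A_1\colon\R^k\to\R^n,\qquad A_j(x)=W^{(j)}x+\beta^{(j)} .
\end{equation}
All widths are at most $w$, and the rows of $W^{(2)},\dots,W^{(d)}$ have $\ell_1$ norm at most $B$, where $B\ge2$. The first layer $G_1:=\sigma\circ A_1$ and the input are unrestricted.

The later layers may shrink a chord of $G_1$ by an exponentially small factor, so we need exponentially accurate approximations. Polynomials provide them, and their degree enters \eqref{eq:warren} only as the base of the power. For covering numbers of polynomial images in general, see Zhang and Kileel \cite{ZK}.

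\begin{proposition}\label{prop:hidden}
For $\nu\in(0,1]$, let $X_\nu$ be the set of chords $G(z)-G(z')$ such that $\|G(z)-G(z')\|_2\ge\nu\|G_1(z)-G_1(z')\|_2$. Then $X_\nu$ has a $\big(\frac1{26\sqrt n},D\big)$-cover with
\[
D=Ck\Big(d\log B+\log w+\log\Big(1+\log\frac1\nu\Big)\Big).
\]
\end{proposition}

\begin{proof}
Write $\theta:=(z,z')\in\R^{2k}$, $u:=A_1z$, $v:=A_1z'$, $x:=\sigma(u)$, $x':=\sigma(v)$ and $h:=G(z)-G(z')$. In this proof, the norm of a matrix is its $\ell_\infty\to\ell_\infty$ operator norm. Let $\rho:=B^{-d}/8$ and $T:=\lceil C_1\log(wB^d/\nu)\rceil$, where $C_1$ is a large absolute constant.

To \emph{resolve} $M$ affine functions of $\theta$ will mean to compare each of them with the points $j\rho$, $|j|\le\lceil T/\rho\rceil$. This produces at most $(CMT/\rho)^{2k}$ sign classes. On each class, each function has constant sign, and it either stays in an interval of length $\rho$ or stays outside $[-T,T]$. In the first case we call it \emph{pinned}.

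\emph{The later layers.} Write $G=F\circ G_1$. On the strip $|\operatorname{Im}t|\le1$, the sigmoid is holomorphic and $|\sigma'(t)|=|2\cosh(t/2)|^{-2}\le1$, so $|\operatorname{Im}\sigma(t)|\le|\operatorname{Im}t|$. By induction over the layers, $F$ is holomorphic where all imaginary parts are at most $B^{-d}$ in absolute value, and $\|DF\|\le B^d$ there. We have
\[
h=J(x,x')(x-x'),\qquad J(x,x'):=\int_0^1DF\big(x'+t(x-x')\big)\,dt .
\]
The map $J$ is holomorphic and bounded by $B^d$ under the same condition on imaginary parts. By Cauchy's estimate, it is $B^{2d}$-Lipschitz on real arguments, for the sup norm.

\emph{The first layer.} Resolve all $u_i$, $v_i$ and $u_i-v_i$, and fix a class. If $u_i\ge v_i$, then by \eqref{eq:sigmoid},
\[
x_i-x_i'=\sigma(u_i)\,\sigma(-v_i)\,\big(1-e^{-(u_i-v_i)}\big);
\]
the other case is symmetric. A factor whose argument $t$ is not pinned is $\sim_{2e^{-T}}1$ or $\sim_{2e^{-T}}e^t$. If $t$ is pinned, let $t_0$ be one of its values on the class, and write the factor as
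\[
\sigma(t_0)\cdot\frac{\sigma(t)}{\sigma(t_0)}\qquad\text{or}\qquad t\,\psi(t_0)\cdot\frac{\psi(t)}{\psi(t_0)} .
\]
Both $1/\sigma$ and $\psi$ are positive mixtures of the functions $t\mapsto e^{-st}$, $0\le s\le1$. So on the complex disc $|t-t_0|\le\frac38$ they change by a relative amount of at most $e^{3/8}-1<\frac12$. The two quotients are therefore holomorphic on this disc, with modulus in $[\frac12,2]$. We conclude that on the class
\[
x-x'\sim_{6e^{-T}}g\,p\,e^q ,
\]
where $p,q$ are fixed affine maps of $\theta$, and each $g_i$ is a product of at most three such quotients.

\emph{Normalization.} If $p\equiv0$, then $h=0$. Otherwise, let the columns of $U$ be a basis of the span of the range of $p$, of dimension $r\le2k+1$. As in Auerbach's lemma, choose for each $\theta$ a set $I$ of $r$ rows that gives the largest minor of $\diag(e^q)U$ in absolute value. Split the class according to $I$, which has at most $w^{2k+1}$ values. Let
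\[
Q_{ij}:=(UU_I^{-1})_{ij}\,e^{q_i-q_j}\quad(j\in I),\qquad a:=(pe^q)_I .
\]
Then $pe^q=Qa$ and $\|a\|_\infty\le C\|x-x'\|_\infty$, and $|Q_{ij}|\le1$ by Cramer's rule. For each nonzero entry, $\log|Q_{ij}|$ is affine in $\theta$. Resolve these functions too; those that are not pinned are below $-T$. In total we now have at most $(wTB^d)^{Ck}$ classes. Fix one of them.

\emph{Polynomial approximation.} Let $\tilde Q$ be $Q$ with the entries that are not pinned set to zero. Let $\tilde x,\tilde x'$ be $x,x'$ with the entries whose arguments are not pinned rounded to $0$ or $1$. Each entry changes by at most $e^{-T}$. Hence $\Gamma:=J(\tilde x,\tilde x')\diag(g)\tilde Q$ satisfies
\[
\|h-\Gamma a\|_\infty\le CwB^{2d}e^{-T}\|x-x'\|_\infty .
\]
The matrix $\Gamma$ depends on $\theta$ only through the vector $\zeta$ of pinned functions. If $\zeta_0$ is the value of $\zeta$ at one point of the class, then $\|\zeta-\zeta_0\|_\infty\le\rho$ on the class. Now regard the entries of $\zeta$ as independent complex variables. On the polydisc $\|\zeta-\zeta_0\|_\infty\le2\rho$, the imaginary parts of $\tilde x,\tilde x'$ are at most $2\rho<B^{-d}$ in absolute value, the argument of each quotient is within $3\rho\le\frac38$ of its $t_0$, and $|\tilde Q_{ij}|\le e^{2\rho}\le2$. So $\Gamma$ is holomorphic there, with $\|\Gamma\|\le16wB^d$.

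Let $\Pi$ be the Taylor polynomial of $\Gamma$ at $\zeta_0$ of total degree $2T$. Cauchy's estimate on complex lines through $\zeta_0$ gives $\|\Gamma-\Pi\|\le16wB^d2^{-2T}$ on the class. As $\zeta$ is affine in $\theta$, the matrix $\Pi=\Pi(\theta)$ is a polynomial in $\theta$ of degree at most $2T$. When $\|h\|_2\ge\nu\|x-x'\|_2$, the choice of $T$ gives
\[
\|h-\Pi(\theta)a\|_2\le Cw^{3/2}B^{2d}e^{-T}\nu^{-1}\|h\|_2\le\frac{\|h\|_2}{100\sqrt n}.
\]

\emph{Counting directions.} The set $\{\Pi(\theta)a:\theta\in\R^{2k},\ a\in\R^r\}$ is a cone. Round the entries of its unit vectors down to multiples of $1/(100n)$, which moves each vector by at most $1/(100\sqrt n)$. The result is determined by the signs of $Cn^2$ polynomials of degree at most $2T+1$ in at most $4k+1$ variables. By \eqref{eq:warren}, there are at most $(CTn^2)^{4k+1}$ rounded vectors. The lines they span, over all classes, cover $X_\nu$ with relative error at most $3/(100\sqrt n)<1/(26\sqrt n)$. The logarithm of their number is at most $Ck\log(wTB^d)$, which gives the stated $D$.
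\end{proof}

\begin{theorem}\label{thm:hidden}
Let $G$, $w$ and $B$ be as in \eqref{eq:deep}, and let $\mu\in(0,1]$. Let $A\in\R^{m\times n}$ have independent $N(0,1/m)$ entries, where
\[
m\ge C_0\,k\Big(d\log B+\log w+\log\Big(1+\log\frac1\mu\Big)\Big).
\]
With probability at least $1-3e^{-c_0m}$, the following hold.
\begin{enumerate}
\item[(a)] The uniform recovery guarantee \eqref{eq:error} holds with $\mu$ added to its right side.
\item[(b)] Suppose also that $\|\beta^{(j)}\|_\infty\le B$ and $\|W^{(j)}x\|_2\ge\mu\|x\|_2$ for all $x$ and all $j\ge2$. Then $A$ has the $\frac12$-RIP on all chords of $G$, and \eqref{eq:error} holds with no added term.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu:=(\mu e^{-2B}/4)^d/\sqrt w$. Then $\log(1+\log\frac1\nu)\le C\log(dBw)+\log(1+\log\frac1\mu)$. So Proposition~\ref{prop:hidden} and Lemma~\ref{lem:transfer}, the latter with $1$ in place of $k$, give the $\frac12$-RIP on $X_\nu$. If $\hat x-\bar x\in X_\nu$, then \eqref{eq:error} follows as in Theorem~\ref{thm:main}. Otherwise $\|\hat x-\bar x\|_2\le\nu\sqrt w\le\mu$, because the entries of $G_1$ lie in $[0,1]$. This proves (a).

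Under the assumptions of (b), the pre-activations after the first layer lie in $[-2B,2B]$, where $\sigma'\ge e^{-2B}/4$. Each of these layers thus multiplies distances by at least $\mu e^{-2B}/4$, and every chord belongs to $X_\nu$.
\end{proof}

For example, suppose that $w$ and $B$ are polynomial in $n$, and that the singular values in (b) are at least $\exp(-n^{O(1)})$. Then $O(kd\log n)$ measurements give stable recovery of the whole range with no additive error. This is the order at which \cite{BJPD} obtain approximate recovery with bounded inputs.

\section*{Conclusion}

For piecewise-linear hidden layers, the sigmoid output obeys the same sample complexity bound as a ReLU output, with no saturation level. The question of smooth hidden layers is settled only in part. Theorem~\ref{thm:hidden} depends on the size of the weights, and part (b) needs injective weight matrices. We do not know whether these conditions can be removed. Output activations with Gaussian tails, such as GELU, are also not covered here.

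\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Apply Theorem~\ref{thm:main} with $\bar x:=x_0$, $M_j=k_j$ and $k_b=k$. By Remark~\ref{rem:examples}, $\lambda$ is an absolute constant. We have $\log(1+k_j/k)\le1+\log(k_j/k)$ and $\log(K/k)\ge1$. So the bracket in that theorem is at most
\[
\lambda\sum_{j=1}^d\Big(1+\log\frac{k_j}k\Big)\le2\lambda d\log\frac Kk .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $w:=\lfloor n/(2k)\rfloor\ge3$, $p:=\lfloor\log_3w\rfloor$, $J:=\min\{w,(d-1)p\}$ and $s:=kJ$. Then $s\ge c\min\{n,kd\log(n/k)\}$, so it suffices to treat $m\le c's$ for a small absolute constant $c'\le\frac12$.

\emph{The network.} We iterate a sawtooth, as in \cite{Telgarsky}. Let $\phi\colon[0,1]\to[0,1]$ interpolate linearly the points $(0,0)$, $(\frac13,1)$, $(\frac23,0)$, $(1,1)$. Its first $p$ iterates are linear combinations of the $3^p\le w$ functions $\max\{t-l3^{-p},0\}$, $0\le l<3^p$. Give each latent coordinate $z_i\in[0,1]$ its own $2w$ units in each hidden layer. Half of them compute up to $p$ further iterates. The others carry the earlier iterates forward, which is possible as these are nonnegative. After $d-1$ hidden layers, we can take as output pre-activations the $s$ numbers $\phi^j(z_i)$, $1\le j\le J$, $1\le i\le k$. All unused units get zero weights and biases.

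\emph{A packing.} The map $\phi$ sends each of $[0,\frac13]$ and $[\frac23,1]$ onto $[0,1]$. So every assignment of these two intervals to the $s$ pre-activations is realized by some $z$. By the Gilbert--Varshamov bound, there are at least $e^{s/8}$ assignments that differ pairwise in at least $s/4$ places. Since $\frac16\le\sigma'\le\frac14$ on $[0,1]$, the corresponding points of the range have pairwise distances in $[\sqrt s/36,\sqrt s/4]$. Suppose that all their differences $h$ satisfy
\begin{equation}\label{eq:weak}
\tfrac14\|h\|_2\le\|Ah\|_2\le3\sqrt{s/m}\,\|h\|_2 .
\end{equation}
Comparing volumes in $\R^m$ gives $e^{s/8}\le(1+216\sqrt{s/m})^m$. This is false for $c'$ small, so no matrix satisfies \eqref{eq:weak}. In particular, none has the $\frac12$-RIP on the chords.

\emph{Gaussian matrices.} The differences $h$ are supported on $s$ fixed coordinates. The corresponding submatrix of a Gaussian $A$ has norm at most $1+2\sqrt{s/m}$ with probability at least $1-e^{-s/2}\ge1-e^{-m}$. On this event the upper bound in \eqref{eq:weak} holds, so the lower bound fails for some chord $h=\hat x-x_0$. With noise $\xi:=Ah$, the point $\hat x$ fits the measurements of $x_0$ exactly, and yet $\|\hat x-x_0\|_2>4\|\xi\|_2$.
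\end{proof}

\end{document}
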